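# A short case-free proof of the Waring theorem for compact Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hui, Larsen and Shalev proved that $w_1(G)w_2(G)=G$ for any two non-trivial words $w_1,w_2$ and every classical compact connected Lie group $G$ of sufficiently large rank. We give a short proof that treats all types and all isogeny classes at once and uses only textbook facts about compact groups and root systems. It also gives an explicit bound on the rank.

## 1. Introduction

For a word $w$ in the free group on $x_1,\dots,x_d$ and a group $G$, let $w(G)$ be the set of values of $w$ on $G^d$. This set is invariant under conjugation, and homomorphisms send values of $w$ to values of $w$.

**Theorem** (Hui–Larsen–Shalev [HLS, Theorem 1.1]). *For any two non-trivial words $w_1,w_2$ there is an $N$ such that*
$$w_1(G)\,w_2(G)=G$$
*for every compact connected Lie group $G$ whose Lie algebra is simple of rank at least $N$.*

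This covers the classical groups of [HLS], namely $\mathrm{SU}(n)$, $\mathrm{Sp}(n)$, $\mathrm{Spin}(n)$ and their central quotients. The rank hypothesis cannot be dropped, by a theorem of Lindenstrauss and Thom [T]. The results of [HLS] on Chevalley groups are independent of this theorem and are not discussed here.

### Previous proofs

The proof in [HLS] starts from Gotô's theorem [G]: the normalizer of a maximal torus $T$ contains an element $x$ such that $t\mapsto[x,t]$ maps $T$ onto $T$. For each of $\mathrm{SU}(n)$, $\mathrm{Sp}(n)$ and $\mathrm{SO}(2n)$, the authors write down such an $x$. They compare its characteristic polynomial with the weights of the principal $\mathrm{SU}(2)$, and use the classification of conjugacy classes to conjugate $x$ into that subgroup. Further arguments handle the odd orthogonal groups and the spin groups. Larsen's theorem that word images have non-empty interior [L] supplies the necessary word values in $\mathrm{SU}(2)$.

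Gordeev, Kunyavskiĭ and Plotkin [GKP, §2.1] sketch the same proof in the language of Coxeter elements, referring to [HLS] for type $D$. Schneider and Thom [ST, §3.2] give a different proof for $\mathrm{SU}(n)$. One could also replace the matrix computations by quoting Kostant's theorem that the principal element represents a Coxeter element ([K]; see also [P]), but this moves the work into that theorem.

### What is new

We keep the idea of [HLS] of transporting word values from $\mathrm{SU}(2)$ by the principal homomorphism. The rest is replaced by two short lemmas, both proved in full.

* Lemma 1 finds the word values in $\mathrm{SU}(2)$ from one coefficient of a Laurent polynomial. No theorem about word maps or free subgroups is needed.
* Lemma 2 constructs the principal homomorphism and shows, by a dimension count, that one conjugacy class meeting its image contains a whole coset of a maximal torus. This replaces Gotô's theorem, the Coxeter elements, the computations in each type, and the lifting to spin groups.

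The same coefficient shows that **one may take $N=\lceil\pi d^{\,\ell-1}\rceil$ if each word has length at most $\ell$ and involves at most $d$ letters** (§5).

The tools are classical. The matrix $E$ in Lemma 2 is Kostant's cyclic element, and the observation that it can be chosen normal also goes back to [K]. We do not need his theorems that $E$ is regular or that it is related to a Coxeter element. The open-orbit argument is a compact analogue of the usual proof of Lang's theorem. Leading-coefficient arguments like that of Lemma 1 go back to Hausdorff's construction of free rotation groups; see [Ke] for a recent unipotent version.

## 2. Word values in SU(2)

Write $D(t)=\operatorname{diag}(e^{it},e^{-it})$.

**Lemma 1.** *For every non-trivial word $w$ there is an $\varepsilon>0$ such that $D(t)\in w(\mathrm{SU}(2))$ whenever $|t|\le\varepsilon$.*

*Proof.* Put $x_{k+d}=x_k^{-1}$ and write $w=x_{k_1}\cdots x_{k_\ell}$ in reduced form. Thus $\ell\ge1$ and $|k_j-k_{j+1}|\ne d$ for all $j<\ell$. For $1\le k\le 2d$, let $P_k$ be the orthogonal projection of $\mathbb C^2$ onto the line spanned by
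$$u_k=\Bigl(\cos\frac{k\pi}{2d},\ \sin\frac{k\pi}{2d}\Bigr).$$
Note that $u_k\perp u_{k'}$ exactly when $|k-k'|=d$. For $|z|=1$ and $k\le d$, the matrix
$$g_k(z)=zP_k+z^{-1}P_{k+d}$$
therefore lies in $\mathrm{SU}(2)$ and has inverse $zP_{k+d}+z^{-1}P_k$.

So $W(z)=w(g_1(z),\dots,g_d(z))$ is a Laurent polynomial whose coefficient of $z^\ell$ is $P_{k_1}\cdots P_{k_\ell}$. This product is non-zero, because consecutive lines are never orthogonal. Hence $W(z_0)\ne I$ for some $z_0$ on the unit circle, and $\operatorname{tr}W(z_0)=2\cos\varepsilon$ with $0<\varepsilon\le\pi$.

Since $W(1)=I$, the continuous real function $\operatorname{tr}W$ takes every value in $[2\cos\varepsilon,2]$ on the circle. Elements of $\mathrm{SU}(2)$ with the same trace are conjugate, so the lemma follows. ∎

## 3. A conjugacy class containing a coset of a maximal torus

Let $G$ be a compact connected Lie group with simple Lie algebra $\mathfrak g$ of rank $r$.

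**Lemma 2.** *There are an integer $h>r$, a homomorphism $\varphi\colon\mathrm{SU}(2)\to G$ and a maximal torus $S\subset G$ with the following property: if $c=\varphi(D(\pi/h))$, then every element of $Sc$ is conjugate to $c$.*

### Standard notation

See [BtD, Chapters III–V] for the background. Regard $G$ as a closed subgroup of a unitary group. Then $\mathfrak g_{\mathbb C}=\mathfrak g\oplus i\mathfrak g$ is a Lie algebra of matrices, closed under the conjugate transpose $*$, and $\mathfrak g$ is its skew-Hermitian part.

Let $\mathfrak t$ be the Lie algebra of a maximal torus. Using the inner product $(A,B)=\operatorname{tr}(AB)$ on $i\mathfrak t$, regard the roots as elements of $i\mathfrak t$. Then
$$\mathfrak g_{\mathbb C}=\mathfrak t_{\mathbb C}\oplus\bigoplus_\alpha\mathbb Ce_\alpha,\qquad [A,e_\alpha]=(A,\alpha)\,e_\alpha\quad(A\in i\mathfrak t).$$
The matrix $e_\alpha^*$ spans the root space of $-\alpha$. We scale $e_\alpha$ so that $\operatorname{tr}(e_\alpha e_\alpha^*)=1$, which gives $[e_\alpha,e_\alpha^*]=\alpha$.

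Let $\alpha_1,\dots,\alpha_r$ be the simple roots. The height $\operatorname{ht}\alpha$ is the sum of the coefficients of $\alpha$ in this basis. We use three elementary facts [H, §§10.1, 10.2, 10.4].

* **(R1)** The difference of two simple roots is not a root.
* **(R2)** The vector $H=\sum_{\alpha>0}2\alpha/(\alpha,\alpha)$ satisfies $(H,\alpha_j)=2$ for all $j$. (The reflection in $\alpha_j$ permutes the other positive roots.)
* **(R3)** The root of greatest height is $\theta=\sum_jm_j\alpha_j$ with all $m_j\ge1$.

### Proof of Lemma 2

For $v=\sum_jv_j\alpha_j$ with all $v_j\ge0$, put $X_v=\sum_j\sqrt{v_j}\,e_{\alpha_j}$. By (R1) the cross terms in $[X_v,X_v^*]$ vanish, so
$$[X_v,X_v^*]=v.\tag{1}$$
We use this identity twice, with $v=H$ and with $v=\theta$.

**Step 1: the homomorphism.** By (1) and (R2),
$$[X_H,X_H^*]=H,\qquad [H,X_H]=2X_H,\qquad [H,X_H^*]=-2X_H^*.$$
These relations define a homomorphism $\mathfrak{sl}_2(\mathbb C)\to\mathfrak g_{\mathbb C}$ that commutes with $*$, and so maps $\mathfrak{su}(2)$ into $\mathfrak g$. Since $\mathrm{SU}(2)$ is simply connected, it integrates to a homomorphism $\varphi\colon\mathrm{SU}(2)\to G$ with $\varphi(D(t))=\exp(itH)$.

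Let $h=1+\operatorname{ht}\theta$, so that $h>r$ by (R3). Put $c=\varphi(D(\pi/h))$ and $\zeta=e^{2\pi i/h}$. Then $c$ commutes with $\mathfrak t$, and (R2) gives
$$c\,e_\alpha\,c^{-1}=\zeta^{\operatorname{ht}\alpha}\,e_\alpha.\tag{2}$$

**Step 2: the torus.** Put
$$E=X_\theta+e_\theta^*.$$
No $\theta+\alpha_j$ is a root, so $[X_\theta,e_\theta]=0$, and taking adjoints gives $[e_\theta^*,X_\theta^*]=0$. Hence, by (1),
$$[E,E^*]=[X_\theta,X_\theta^*]+[e_\theta^*,e_\theta]=\theta-\theta=0.$$
Thus $E-E^*$ and $i(E+E^*)$ are commuting elements of $\mathfrak g$, and they lie in the Lie algebra of some maximal torus $S$. This torus commutes with $E$, so it is contained in the compact connected group
$$L=\text{the identity component of }\{g\in G: gE=Eg\}.$$

**Step 3: the coset.** The roots occurring in $E$ have height $1$ or $1-h$, so (2) gives $cEc^{-1}=\zeta E$. Therefore $c$ normalizes $L$, and $L$ acts by conjugation on the coset $Lc$.

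The stabilizer of $c$ in $L$ has dimension $0$. Indeed, an element $A$ of its Lie algebra commutes with both $c$ and $E$. Every root satisfies $0<|\operatorname{ht}\alpha|<h$, so (2) forces $A\in\mathfrak t$. The coefficient of $e_{\alpha_j}$ in $[iA,E]=0$ is then $\sqrt{m_j}\,(iA,\alpha_j)$. So $iA$ is orthogonal to every simple root, and $A=0$.

The orbit of $c$ is therefore a compact submanifold of $Lc$ of full dimension, so it is both open and closed. Since $Lc$ is connected, the orbit is all of $Lc$. In particular it contains $Sc$. ∎

*Example.* For $G=\mathrm{SU}(n)$ we have $H=\operatorname{diag}(n-1,n-3,\dots,1-n)$ and $h=n$. The matrix $E$ is the cyclic shift, and $S=L$ is the group of circulant matrices in $G$.

## 4. Proof of the Theorem

Choose $\varepsilon>0$ as in Lemma 1, valid for both $w_1$ and $w_2$, and let $N=\lceil\pi/\varepsilon\rceil$. Suppose that $G$ has rank at least $N$, and take $h,\varphi,S,c$ from Lemma 2. Then $\pi/h<\varepsilon$, so
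$$c=\varphi(D(\pi/h))\in w_1(G),\qquad c^{-1}=\varphi(D(-\pi/h))\in w_2(G).$$
For $s\in S$, the element $sc$ is conjugate to $c$. Hence
$$s=(sc)\,c^{-1}\in w_1(G)\,w_2(G).$$
The set $w_1(G)w_2(G)$ is invariant under conjugation, and every element of $G$ is conjugate into the maximal torus $S$. Thus $w_1(G)w_2(G)=G$. ∎

## 5. The explicit bound

This section is not needed for the Theorem. In the proof of Lemma 1, the leading coefficient has operator norm
$$\|P_{k_1}\cdots P_{k_\ell}\|=\prod_{j=1}^{\ell-1}|\langle u_{k_j},u_{k_{j+1}}\rangle|\ \ge\ \Bigl(\sin\frac{\pi}{2d}\Bigr)^{\ell-1}\ \ge\ d^{\,1-\ell}.$$
This coefficient is the average of $z^{-\ell}(W(z)-I)$ over the unit circle. So we may choose $z_0$ with $\|W(z_0)-I\|\ge d^{\,1-\ell}$. As $W(z_0)$ is conjugate to $D(\varepsilon)$,
$$\varepsilon\ \ge\ |e^{i\varepsilon}-1|=\|W(z_0)-I\|\ \ge\ d^{\,1-\ell}.$$
Thus Lemma 1 holds with $\varepsilon=d^{\,1-\ell}$ for every non-trivial word of length at most $\ell$ in at most $d$ letters. For any two such words, §4 gives $N=\lceil\pi d^{\,\ell-1}\rceil$.
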